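# Absence of superfluidity between the Mott lobes of Bose-Hubbard chains with random hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small-hopping part of the zero-temperature phase diagram of the 1D Bose-Hubbard (BH) Hamiltonian with random hopping is determined without any mean-field approximation. We allow any non-degenerate distribution of independent hopping amplitudes with compact support in $(0,\infty)$, however narrow or singular. Below a positive threshold for the product of $J/U$ and the maximal filling, we prove that the superfluid fraction vanishes for all particle numbers at once. This includes half-integer fillings, where the underlying off-diagonal Anderson model has infinite localization length. Outside a set of chemical potentials of small Hausdorff dimension, the one-body density matrix decays exponentially and the condensate fraction vanishes too. Between the Mott lobes the filling is strictly increasing, so that the superfluid found there by mean-field theory is in fact a Bose glass.

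## I. Introduction

Optical lattices give access to bosons that are both strongly interacting and disordered. Three ground-state phases are expected for such systems [1]: the Mott insulator (MI), the superfluid (SF), and the Bose glass (BG), which is neither gapped nor superfluid.

We consider a ring of $M$ sites with disorder in the hopping term only,

$$
H=\sum_x\Big[\frac U2 n_x(n_x-1)-\mu n_x\Big]-J\sum_x s_x\big(e^{i\phi}a^\dagger_{x+1}a_x+{\rm h.c.}\big). \tag{1}
$$

The $s_x$ are independent and identically distributed, and the extreme points of their support satisfy $0<s_-<s_+<\infty$. We write $J_+=Js_+$ and call $A$ the adjacency matrix, $A_{x,x+1}=A_{x+1,x}=s_x$. The Peierls phase $\phi$ is zero unless stated otherwise.

Buonsante, Massel, Penna and Vezzani [2] treated this model by site decoupling, with uniformly distributed $s_x$. They related the Mott lobes to the largest eigenvalue of $A$. They also found a glassy strip with nonzero condensate fraction, which fades at small $J$ and leaves a superfluid between the lobes. Later studies of off-diagonal disorder used quantum Monte Carlo [3], stochastic mean-field theory [4] and strong-disorder renormalization [5,6]. The renormalization-group analysis of Giamarchi and Schulz [7] suggests that strongly repulsive bosons should instead be localized. None of these approaches gives a proof.

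The closest rigorous results concern $U=\infty$, where the problem reduces to free fermions [8,9]. In particular, Seiringer and Warzel [10] deduced the absence of superfluidity and condensation in the Tonks-Girardeau gas from one-particle localization. Results for interacting fermions and spins, such as [11,12], assume strong quasi-periodic or random on-site fields.

Here we treat finite $U$ and arbitrarily weak hopping disorder, for which we know of no earlier proof. There are two specific obstacles. First, the Lyapunov exponent of $A$ vanishes at the band center, the location of Dyson's singularity [13,14], so there is no exponential localization to perturb around. Second, no Wegner estimate is available to exclude many-body resonances. We overcome both by showing that a single rare gapped segment controls the stiffness of the whole ring, however resonant the rest may be. The idea of rare weak links comes from [5,6], and it has been used rigorously for heat transport in [12,15].

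In Section II we state the phase diagram and replace the decoupling approximation by exact inequalities. In Section III we combine these with the off-diagonal Anderson model to prove the statements.

## II. Block-decoupling scheme

### A. Phase diagram

Let $E_N(\phi)$ be the lowest $N$-particle energy at $\mu=0$. At $\phi=0$ the corresponding state is unique and positive, and $E_N(\phi)\ge E_N(0)$, by the Perron-Frobenius theorem. As in [2], the superfluid and condensate fractions are

$$
f_s=\lim_{\phi\to0}\frac{E_N(\phi)-E_N(0)}{JN\phi^2},\qquad f_c=\frac{\|\rho\|}{N},\qquad \rho_{xy}=\langle a_x^\dagger a_y\rangle .
$$

Both are set to zero for $N=0$. We denote by $\nu(\mu)$ the ground-state filling in the thermodynamic limit.

**Theorem.** *Fix the distribution of $s_x$ and a number $p\ge2$. There is $t_0>0$ such that the following holds for every integer $\bar n\ge1$ and $0<\bar nJ/U\le t_0$, with $I=[-U,(\bar n-\frac12)U]$.*

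**(a)** *Almost surely, for all sufficiently large $M$,*

$$
f_s\le M^{-p}\qquad\text{for every } N\le\bar nM .
$$

**(b)** *There is a non-random set $\mathcal E\subset I$ of Hausdorff dimension at most $1/p$ such that each $\mu\in I\setminus\mathcal E$ admits constants $m,C>0$ with*

$$
\Pr\big(\rho_{xy}>Ce^{-m|x-y|}\big)\le C|x-y|^{-6}
$$

*for all $M$, where $|x-y|$ is the distance on the ring. Moreover, almost surely, $f_s\le e^{-mM}$ and $Nf_c\le C\sqrt M$ for all large $M$.*

**(c)** *For $n=0,\dots,\bar n-1$, the filling $\nu(\mu)$ is strictly increasing on*

$$
|\mu-nU|\le 2(1-1/p)(n+1)J_+ . \tag{2}
$$

*If instead $\mu\in I$ satisfies $|\mu-nU|\ge2(1+1/p)(n+1)J_+$ for all these $n$, the system is a Mott insulator.*

The wedges (2) are therefore gapless and non-superfluid, that is, they belong to the BG phase. By (a), the thin regions left undecided in (c) contain no superfluid either. Since $t_0$ does not depend on $\bar n$, the result covers a fixed fraction of the height of every mean-field lobe.

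### B. Decoupling inequalities

Let $\Lambda$ be the ring or an open chain. At inverse temperature $\beta$ define

$$
G_\Lambda(x,y;\tau)=\frac{{\rm Tr}\,\big(e^{-(\beta-\tau)H}a_xe^{-\tau H}a_y^\dagger\big)}{{\rm Tr}\,e^{-\beta H}},\qquad 0<\tau<\beta,
$$

extended periodically in $\tau$, and put

$$
\chi_\Lambda=\int_0^\beta G_\Lambda\,d\tau,\qquad \Gamma_\Lambda=\sup_\tau G_\Lambda .
$$

The matrices $G_\Lambda$ and $\chi_\Lambda$ are symmetric, positive semidefinite and entrywise non-negative. Also $\rho_{xy}\le\Gamma_\Lambda(x,y)$.

We always assume $\beta U\ge1$, $\mu\le\bar nU$ and $2J_+\le U$. The function $G(x,x;\beta-\tau)$ is convex and goes from $\langle n_x\rangle$ to $\langle n_x\rangle+1$. Its initial slope $\langle[H,a_x^\dagger]a_x\rangle$ is therefore at most $1/\beta$, which gives

$$
\langle n_x(n_x-1)\rangle\le(\bar n+1)\max_y\langle n_y\rangle+1 .
$$

At the maximizing site this yields $\max_y\langle n_y\rangle\le\bar n+3$. Hence

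$$
\Gamma_\Lambda\le C_0,\qquad\langle n_x^2\rangle\le C_0^2,\qquad C_0=\bar n+4 . \tag{3}
$$

The scheme rests on three inequalities. For an interval $B\subset\Lambda$ and $x\in B$,

$$
G_\Lambda(x,y;\tau)\le G_B(x,y;\tau)+J\!\!\sum_{w\in B,\,w'\notin B}\!\!A_{ww'}\int_0^\beta G_B(x,w;\tau-\tau')\,G_\Lambda(w',y;\tau')\,d\tau', \tag{4}
$$

where the first term is absent if $y\notin B$. For four distinct sites, the truncated imaginary-time correlation obeys

$$
\big|\langle(a_{x'}^\dagger a_x)(\tau)\,;\,a_{y'}^\dagger a_y\rangle\big|\le\Gamma_\Lambda(x,y')\,\Gamma_\Lambda(y,x'). \tag{5}
$$

Finally,

$$
E_{N+1}+E_{N-1}\ge2E_N . \tag{6}
$$

Equations (4) and (5) are analogues of the Simon-Lieb and Lebowitz inequalities [16,17]. We derive all three by switching alternating paths, a standard device for matchings [18].

*Representation by matchings.* Take a large integer $K$ and set $\varepsilon=1/(KU)$. Consider nodes $(x,k,t)$, with $x\in\Lambda$, a label $k\in\{1,\dots,K\}$, and an integer time $t$ modulo $\lfloor\beta/\varepsilon\rfloor$. Each node carries a white and a black vertex, joined by an edge of weight 1. The black vertex of $(y,k,t)$ is also joined to the white vertex of $(x,k',t+1)$ with weight $Q_{xy}/K\ge0$, where $Q=1+\varepsilon(\mu+JA)$.

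Perfect matchings of this graph are families of disjoint closed world lines. Let $Z$ be their total weight, and $Z(S)$ the same quantity after the vertices in $S$ are deleted.

To compute these weights, consider bosons on $\Lambda\times\{1,\dots,K\}$. Let $\Pi$ forbid double occupancy. Let $\iota$ embed the original Fock space by placing each boson in the uniform superposition of labels. World lines propagate between time slices by $\iota\mathcal Q\iota^\dagger$, where $\mathcal Q$ is the second quantization of $Q$, because the matrix elements of this operator are the required permanents. Thus

$$
Z={\rm Tr}\,(\mathcal QW)^{\lfloor\beta/\varepsilon\rfloor},\qquad W=\iota^\dagger\Pi\iota=\prod_x\prod_{0\le j<n_x}(1-j/K).
$$

Deleting a white vertex at site $y$ replaces $W$ on that slice by $K^{-1/2}Wa_y^\dagger$. Deleting a black vertex at $x$ gives $K^{-1/2}a_xW$. If both are on the same slice, the sum over the label of the black one gives $a_xWa_y^\dagger$.

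On each $N$-particle sector $\mathcal QW=1-\varepsilon H+O(\varepsilon^2)$, and its norm is at most $\exp[\varepsilon(CN-UN^2/2|\Lambda|)]$. By dominated convergence, the ratios $K^{|S|/2}Z(S)/Z$ at distinct times tend to the time-ordered correlations as $K\to\infty$. For two deleted vertices, the ratio $Z(S)/Z$ summed over one label is bounded uniformly in $K$ and in the times.

*Derivation of (4).* Let $u$ be a black vertex in $B$ and $v$ a white vertex. Superpose a perfect matching for $B$ and a matching for $\Lambda$ with $u,v$ deleted. The alternating path starting at $u$ either ends at $v$ without leaving $B$, or leaves $B$ along an edge from a white $v'$ to a black $u'$.

Exchange the two matchings along the part of the path inside $B$, and remove the exit edge if there is one. The path can be recovered from the result, so the map is injective. Therefore

$$
Z_BZ_\Lambda(u,v)\le Z_B(u,v)Z_\Lambda+\sum_{v',u'}{\rm weight}(v',u')\,Z_B(u,v')\,Z_\Lambda(u',v).
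$$

Exit edges have weight $\varepsilon JA_{ww'}/K$. Dividing by $Z_BZ_\Lambda$, summing over the label of $u$, and letting $K\to\infty$ gives (4).

*Derivation of (5) and (6).* For black $u_1,u_2$ and white $v_1,v_2$ put

$$
X=Z\,Z(u_1,u_2,v_1,v_2),\quad Y=Z(u_1,v_1)Z(u_2,v_2),\quad Y'=Z(u_1,v_2)Z(u_2,v_1).
$$

In a pair of matchings counted by $X$, the path from $u_1$ ends at $v_1$ or $v_2$. Switching it gives $X\le Y+Y'$. In a pair counted by $Y$, the path ends at $v_1$ or $u_2$, by parity, and switching gives $Y\le X+Y'$. Hence $|X-Y|\le Y'$. Letting $K\to\infty$ and then merging the times in pairs gives (5).

The bound $X\le Y+Y'$ holds on any bipartite graph. Apply it with open boundary conditions in time, after deleting $N-1$ white vertices on the first slice and $N-1$ black ones on the last. Place the $v_i$ on the first slice and the $u_i$ on the last, with all deleted vertices at site $x$. In the limit we obtain $\zeta_{N+1}\zeta_{N-1}\le2\zeta_N^2$, where $\zeta_N=\langle0|a_x^Ne^{-\beta H}(a_x^\dagger)^N|0\rangle$. The ground states are positive, so $\beta\to\infty$ gives (6).

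### C. Barriers and superfluid fraction

By (6) the addition energies $\mu_j=E_j-E_{j-1}$ of $\Lambda$ are non-decreasing, and every $N$ is a ground-state particle number for some $\mu$. By (3), at most $C_0|\Lambda|$ of the $\mu_j$ lie below $\bar nU$. Let $g_\Lambda=\min_j|\mu_j-\mu|$ be the charge gap.

From now on $\Gamma_\Lambda$ denotes its upper limit as $\beta\to\infty$, unless a temperature is specified. If $g_\Lambda>0$ the ground state is unique and $\chi_\Lambda$ converges to

$$
\chi_\Lambda(x,y)=\langle a_xRa_y^\dagger\rangle+\langle a_y^\dagger Ra_x\rangle\le 2C_0/g_\Lambda, \tag{7}
$$

where $R$ is the reduced resolvent at the ground-state energy.

For the block $B=B_\ell(w)=[w-\ell+1,w+\ell]$, with central bond $\{w,w+1\}$, define

$$
\theta(B)=J_+\max_{x\in\{w,w+1\}}\big[\chi_B(x,w-\ell+1)+\chi_B(x,w+\ell)\big],
$$

with $\theta(B)=\infty$ if $g_B=0$. It depends only on the bonds inside $B$. If $x$ belongs to the central bond and $y\notin B$, then (4) gives

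$$
\Gamma_\Lambda(x,y)\le\theta(B)\max\{\Gamma_\Lambda(w-\ell,y),\,\Gamma_\Lambda(w+\ell+1,y)\}. \tag{8}
$$

The same holds with $\chi_\Lambda$ in place of $\Gamma_\Lambda$.

We call $B_{k\ell}(w)$ a *barrier of strength $\eta^k$* if $\theta(B_\ell(w+i\ell))\le\eta$ for all $|i|<k$. Each use of (8) moves $x$ to the central bond of a neighboring block. After $k$ steps,

$$
\Gamma_\Lambda(x,y)\le C_0\eta^k,\qquad\chi_\Lambda(x,y)\le\eta^k\max\chi_\Lambda, \tag{9}
$$

for $x\in\{w,w+1\}$ and $y$ outside the barrier.

The first bound in (9) needs no gap outside the barrier, and it is enough to control $f_s$. For disjoint bonds $b,b'$ of the ring, let $\Gamma_{bb'}$ be the largest $\Gamma_\Lambda(x,y)$ with $x\in b$ and $y\in b'$. We claim that every $N$-particle ground state at chemical potential $\mu$ satisfies

$$
f_s\le CM^4\,\Gamma_{bb'}, \tag{10}
$$

with $C$ depending only on $\bar n$ and $s_+$.

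Let $D_N\ge0$ be the second derivative of $E_N$ with respect to the total flux $M\phi$, so that $f_s=M^2D_N/(2JN)$. By gauge invariance the flux can be shared arbitrarily between $b$ and $b'$. The mixed derivative gives

$$
D_N=-2\,{\rm Re}\,\langle j_bRj_{b'}\rangle ,
$$

where $j_b$ is the current through $b$ and $R$ acts in the $N$-particle sector. Let $\hat H$ be $H$ minus its ground-state energy, and split

$$
R=\int_0^{\tau_0}e^{-\tau\hat H}d\tau+S,\qquad S=Re^{-\tau_0\hat H}\ge0,
$$

on the complement of the ground state.

The continuity equation reads $j_b-j_{b'}=i[\hat N,H]$, where $\hat N$ counts the particles between the two bonds. Since $S\ge0$,

$$
-2\,{\rm Re}\,\langle j_bSj_{b'}\rangle\le\tfrac12\langle(j_b-j_{b'})S(j_b-j_{b'})\rangle=\tfrac12\langle\hat N\hat He^{-\tau_0\hat H}\hat N\rangle\le\frac{\langle\hat N^2\rangle}{2e\tau_0}.
$$

Now average over the ground states at $\mu$, which is the $\beta\to\infty$ limit of the Gibbs state. The currents have zero mean, so (3) and (5) give

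$$
\overline{D_N}\le8J_+^2\Gamma_{bb'}^2\,\tau_0+\frac{C_0^2M^2}{2e\tau_0}.
$$

Optimizing $\tau_0$ yields $\overline{D_N}\le3J_+C_0M\Gamma_{bb'}$. There are $O(C_0M)$ ground states, and each has $D_N\ge0$. This proves (10).

## III. Stability of the insulating phase

### A. Mott lobes

For a single site with occupation $n=\max(0,\lceil\mu/U\rceil)$, the susceptibility is

$$
\chi_0=\frac{n+1}{nU-\mu}+\frac{n}{\mu-(n-1)U},
$$

the second term being absent for $n=0$. With $B=\{x\}$, Eq. (4) gives $\chi_\Lambda\le\chi_0(1+JA\chi_\Lambda)$ entrywise. The iteration of this inequality converges when $J\chi_0\lambda_{\max}(A)<1$, which is the stability condition of [2]. In particular, if $\kappa=2J_+\chi_0<1$, then as $\beta\to\infty$

$$
\chi_\Lambda(x,y)\le\frac{\chi_0\,\kappa^{|x-y|}}{1-\kappa} \tag{11}
$$

for every realization of the disorder.

If $\mu$ were an addition energy, positivity of the ground states would make $\chi_\Lambda(x,x)$ grow linearly in $\beta$. Thus no level crossing occurs while the hopping is switched on, and $N=n|\Lambda|$. Since $\kappa<1$ is an open condition on $\mu$, the charge gap is bounded below uniformly in $\Lambda$.

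For $\mu\in I$, one of the two terms of $J\chi_0$ is at most $4t_0$. Under the last hypothesis of (c) we get $\kappa\le(1+1/p)^{-1}+8s_+t_0$, which is less than 1 for small $t_0$. This proves the last assertion of (c).

It remains to study the windows

$$
\mu=nU+(n+1)Jz,\qquad|z|\le3s_+,\qquad0\le n<\bar n. \tag{12}
$$

### B. Reduction to the off-diagonal Anderson model

Fix an open chain $\Lambda$. Put $q_x=n_x-n$, $\tilde a_x=a_x/\sqrt{n+1}$ and $\lambda=U/[(n+1)J]\ge1/t_0$. Up to a constant, $H/[(n+1)J]=\lambda V+T$, with

$$
V=\tfrac12\sum_xq_x(q_x-1),\qquad T=-\sum_xs_x(\tilde a_{x+1}^\dagger\tilde a_x+{\rm h.c.})-z\sum_xq_x .
$$

Let $P$ project on $V=0$. Then $H_0=PTP$ describes hard-core bosons. The Jordan-Wigner transformation maps it to free fermions with one-particle Hamiltonian $h_\Lambda-z$, where $h=-A$.

Since $\tilde a_x^\dagger\tilde a_x\le1+|q_x|$, the operators $T$, $\tilde a_x$ and $\tilde a_x^\dagger$ are bounded relative to $(1+V)^{1/2}$, uniformly in $n$. Also $V\ge1$ on the complement of $P$. The Schur complement formula therefore gives

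$$
(\lambda V+T-\xi)^{-1}=(H_0-\xi)^{-1}P+O(1/\lambda)
$$

for bounded $\xi$ away from the spectrum of $H_0$. The error remains $O(1/\lambda)$ after multiplication by $(1+V)^{1/2}$ on both sides.

In particular, the ground-state energy converges to that of $H_0$. If $\|(h_\Lambda-z)^{-1}\|\le1/\delta$, then $H_0$ has a gap of at least $\delta$. Contour integration for the ground state and for $R$ then gives, for large $\lambda$,

$$
g_\Lambda>0,\qquad J\chi_\Lambda=\chi^0_\Lambda+O(1/\lambda). \tag{13}
$$

Here $\chi^0_\Lambda$ is the susceptibility of $H_0$. The error depends only on $|\Lambda|$, $\delta$ and $s_+$.

We need two properties of $\chi^0$:

$$
\chi^0_\Lambda(x,y)\le\|(h_\Lambda-z)^{-1}\|,\qquad\chi^0_{[1,\ell]}(1,\ell)=r([1,\ell]):=\big|(h_{[1,\ell]}-z)^{-1}_{1\ell}\big| . \tag{14}
$$

The first follows from (7) and the Cauchy-Schwarz inequality. For the second, the Jordan-Wigner string between the end sites is just the particle parity. The susceptibility is thus $\pm[\langle c_\ell Rc_1^\dagger\rangle-\langle c_1^\dagger Rc_\ell\rangle]$, and the bracket is the one-particle resolvent.

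Let $B'$ and $B''$ be the two halves of a block $B$. Applying (4) to each half, starting from its outer end, gives

$$
\theta(B)\le J_+\big[\chi_{B'}({\rm ends})+\chi_{B''}({\rm ends})\big]\big(1+J_+\max\chi_B\big).
$$

We therefore call $B$ *good at $z$*, with parameters $\eta$ and $\delta$, if the resolvents for $B,B',B''$ have norm at most $1/\delta$ and

$$
s_+\big[r(B')+r(B'')\big]\big(1+s_+\|(h_B-z)^{-1}\|\big)\le\eta/2 . \tag{15}
$$

By (13) and (14), a good block has $\theta(B)\le\eta$ throughout a neighborhood of $z$, for all large $\lambda$. The neighborhood and the threshold for $\lambda$ do not depend on $n$ or on the particular good configuration.

We now show that there is $c\in(0,1/2]$, depending only on the distribution of $s_x$, with the following property. For every $z$ and every $\eta>0$ one can choose $\ell$ and $\delta$ so that

$$
\Pr\big(B_\ell(w+i\ell)\text{ is good at }z\text{ for all }|i|<k\big)\ge c^{2k}\qquad(k\ge1). \tag{16}
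$$

It is essential that $c$ does not depend on $\eta$.

*Away from the band center.* The eigenvalue equation for $h$ has the transfer matrices

$$
\mathsf M(s)=\begin{pmatrix}-z/s&-1/s\\ s&0\end{pmatrix}\in SL(2,\mathbb R).
$$

The group they generate contains $\mathsf M(s)\mathsf M(s')^{-1}={\rm diag}(s'/s,s/s')$. It is therefore non-compact, and a finite invariant set of lines can contain only coordinate axes. For $z\ne0$, $\mathsf M(s)$ maps the second axis to the first, and the first to neither. So no such set exists.

For bounded independent matrices with these two properties, the Lyapunov exponent $\gamma$ is positive. Moreover, the modulus of each matrix element of a product of $\ell$ factors is almost surely $e^{\gamma\ell+o(\ell)}$. These are Furstenberg's theorem and the law of large numbers for coefficients [19].

Put $d(\Lambda)=|\det(h_\Lambda-z)|/\prod_{x\in\Lambda}s_x$, which is the modulus of the upper-left element of the product along $\Lambda$. For $x\le y$, Cramer's rule gives

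$$
\big|(h_\Lambda-z)^{-1}_{xy}\big|=\frac{d(\Lambda_{<x})\,d(\Lambda_{>y})}{s_y\,d(\Lambda)} . \tag{17}
$$

We apply the law of large numbers from both ends of $\Lambda$, using the reflection invariance of the determinant. With probability tending to 1, all elements (17) are at most $e^{-\gamma|x-y|+o(|\Lambda|)}$. Hence, for large $\ell$ and $\delta=e^{-\ell}$, a block is good with probability at least $7/8$.

Each of these events is independent of all the others except its two neighbors. Since $1/8=\frac12(1-\frac12)^2$, the Lovász local lemma [20] bounds the probability in (16) below by $2^{-(2k-1)}$.

*At the band center.* Here $\gamma=0$, and we select weakly dimerized configurations instead. Take $\Lambda=[1,\ell]$ with $\ell$ even, and introduce the random walk $S_j=\sum_{i\le j}\log(s_{2i-1}/s_{2i})$ [14]. By (17), the only nonzero elements of $h_\Lambda^{-1}$ above the diagonal are

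$$
\big|(h_\Lambda^{-1})_{2i+1,2j}\big|=e^{-(S_j-S_i)}/s_{2j},\qquad i<j .
$$

Divide the chain into cells of $\ell$ sites, each with the $\ell$ bonds to the right of its sites. In each cell require

$$
\big|S_j-20j/\sqrt\ell\big|\le\sqrt\ell\qquad(0\le j\le\ell/2),
$$

with the walk restarted at the beginning of the cell.

The steps have zero mean and positive variance. By Donsker's theorem, the probability of this event tends to a positive limit as $\ell\to\infty$. Different cells are independent, so $2k$ consecutive cells satisfy the requirement with probability at least $c^{2k}$, for a fixed $c$ and all large even $\ell$.

On this event the walk rises by at least $9\sqrt\ell$ in each cell, and it never falls by more than $4\sqrt\ell$ within two adjacent cells. Thus $r(B'),r(B'')\le e^{-9\sqrt\ell}/s_-$, while the three resolvent norms are at most $2\ell e^{4\sqrt\ell}/s_-$. Condition (15) holds for large $\ell$, which completes the proof of (16).

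### C. Absence of superfluidity

Set

$$
\alpha=11p,\qquad\sigma=14(\alpha+1),\qquad\eta=c^{4(\sigma+1)} .
$$

Finitely many of the neighborhoods found above cover $|z|\le3s_+$. We choose $t_0$ so small that $\lambda$ exceeds all the corresponding thresholds. This choice does not depend on $\bar n$. Outside the windows (12), Eq. (11) gives $\theta\le\eta$ for every sufficiently long block.

Thus $I$ is covered by finitely many sets, each with its own length $\ell$. For each set, $B_{k\ell}(w)$ is a barrier of strength $\eta^k$ for all $\mu$ in the set, with probability at least $c^{2k}$.

In an interval of $L$ sites choose $k=\lfloor\log L/(4\log c^{-1})\rfloor$. Then $c^{2k}\ge L^{-1/2}$, and $\eta^k\le L^{-\sigma}$ for large $L$. The interval contains $\lfloor L/(2k\ell)\rfloor$ disjoint candidates for a barrier, and they are independent. A union bound over the finite cover gives, for large $L$,

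$$
\Pr\big(\text{for every }\mu\in I\text{ the interval contains a barrier of strength}\le L^{-\sigma}\big)\ge1-e^{-L^{1/4}} . \tag{18}
$$

Apply this to half of the ring. Let $b$ be the central bond of the barrier and $b'$ a bond in the other half. Equations (9) and (10) give $f_s\le CM^{4-\sigma}\le M^{-p}$ for all ground states at all $\mu\in I$.

By Section III A, the particle number is $0$ at one end of $I$ and $\bar nM$ at the other. By (6), every intermediate value occurs. The failure probabilities in (18) are summable, so the Borel-Cantelli lemma proves (a).

### D. Absence of condensation

We now use the barriers to start a multiscale analysis in the style of [21]. A count of addition energies replaces the Wegner estimate. We set $U=1$.

Cover $I$ by disjoint intervals of length $L^{-\alpha}$. Call one of them exceptional if, with probability larger than $L^{-7}$, some subchain of $B_L(0)$ has an addition energy within $L^{-\alpha}$ of it. All subchains together have at most $CL^3$ addition energies below $\bar n$. Hence there are at most $CL^{10}$ exceptional intervals.

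Let $\mathcal E$ be the set of points that lie in an exceptional interval for infinitely many $L$. The series $\sum_LL^{10-\alpha d}$ converges for $d>11/\alpha$, so $\dim\mathcal E\le1/p$. We add to $\mathcal E$ the countably many values that are addition energies of some ring with positive probability. Outside $\mathcal E$ the ground state is then almost surely unique.

Fix $\mu\notin\mathcal E$. By (7), for all large $L$ and with probability at least $1-L^{-7}$,

$$
J_+\chi_\Lambda\le\Xi_L:=L^{\alpha+1}\qquad\text{for every subchain }\Lambda\subset B_L(0). \tag{19}
$$

We show that for some $m>0$ and all large $L$,

$$
\Pr\big(\theta(B_L(0))>e^{-mL}\big)\le L^{-6}. \tag{20}
$$

*Initial scale.* Suppose that (19) holds and that $[2,L-1]$ contains a barrier as in (18), with central bond $\{w,w+1\}$. For $B=B_L(0)$ and $x\in\{0,1\}$, Eqs. (4) and (9) give

$$
J_+\chi_B(x,L)\le J_+\chi_{[-L+1,w]}(x,w)\,J_+\chi_B(w+1,L)\le\Xi_L^2(L-2)^{-\sigma}.
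$$

The left end is treated in the same way. Hence (20) holds at any sufficiently large scale $L_0$, with $m_0=11(\alpha+1)\log L_0/L_0$.

*Induction.* Assume (20) for a pair $(L,m)$ with $L$ large. Take $L^3\le L'\le L^9$, and suppose that (19) holds at scale $L'$. Define

$$
r=\lfloor L'/L\rfloor-1,\qquad w_i=L'-(r+1-i)L,\qquad\Lambda_i=[-L'+1,w_i],
$$

and $\theta_i=\theta(B_L(w_i))$. For $x\in\{0,1\}$ and $1\le i\le r$, Eq. (4) gives

$$
\chi_{\Lambda_{i+1}}(x,w_{i+1})\le\chi_{\Lambda_i}(x,w_i)\cdot J_+\chi_{\Lambda_{i+1}}(w_i+1,w_{i+1}).
$$

The last factor is at most $\Xi_{L'}$. It is also at most $\Xi_{L'}\theta_i$, by (4) applied to $B_L(w_i)$, whose right end is $w_{i+1}$. Therefore

$$
J_+\chi_{B_{L'}(0)}(x,L')\le\Xi_{L'}^{\,r+1}\prod_{i=1}^r\min(1,\theta_i).
$$

The $\theta_i$ with even $i$ are independent, and so are those with odd $i$. By Hoeffding's inequality, at most $3rL^{-1/2}$ of them exceed $e^{-mL}$, except with probability $2e^{-2r/L}\le2e^{-L}$.

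The same argument applies to the left end. The total failure probability is at most $L'^{-7}+4e^{-L}\le L'^{-6}$. So (20) holds at scale $L'$ with

$$
m'=m(1-4L^{-1/2})-10(\alpha+1)\frac{\log L}{L}.
$$

Along the scales $L_{j+1}=L_j^3$, the total loss in $m$ is $[10(\alpha+1)+o(1)]\log L_0/L_0$. This is smaller than $m_0$ for large $L_0$. Every $L'\ge L_1$ lies in some $[L_j^3,L_j^9]$, so (20) follows.

We now use (3), (8) and (20) at three scales.

- With $L=|x-y|-1$ we obtain the bound on $\rho_{xy}$.
- With $L=\lfloor M/4\rfloor$, Eq. (10) gives the exponential bound on $f_s$, after reducing $m$.
- With $L=\lceil\sqrt M\rceil$, all $M$ blocks of the ring have $\theta\le e^{-mL}$, except with probability $M^{-2}$. Every row sum of $\rho$ is then at most $C\sqrt M$.

The Borel-Cantelli lemma completes the proof of (b).

### E. Absence of plateaus

Let $\Omega_\Lambda(\mu)=\sum_j\min(0,\mu_j-\mu)$ be the ground-state energy of an open chain. By (3), cutting a bond changes it by at most $C_1=2J_+C_0$. By the law of large numbers, $\Omega_\Lambda/|\Lambda|$ then converges almost surely to a concave function $\omega(\mu)$, and $\nu=-\omega'$. Quantities for the clean chain with $s_x\equiv s_+$ carry a superscript $+$.

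Suppose that $\omega$ is affine on a subinterval $[\mu',\mu'']$ of (2). We derive a contradiction in four steps. The first is a form of the rare-region argument of [22].

*The clean chain has the same plateau.* Put

$$
\delta_\Lambda=2\Omega_\Lambda\big(\tfrac{\mu'+\mu''}2\big)-\Omega_\Lambda(\mu')-\Omega_\Lambda(\mu'')=\sum_{\mu'<\mu_j<\mu''}\min(\mu_j-\mu',\mu''-\mu_j)\ge0 .
$$

Suppose that $\delta^+_{[1,\ell]}>8C_1$ for some $\ell$. By continuity, the same would hold with a fixed margin for a positive fraction of the consecutive length-$\ell$ cells of the random chain. Cutting out one such cell changes $\delta_\Lambda$ by at most $8C_1$, and the remaining pieces contribute non-negatively. Then $\delta_\Lambda$ would be extensive, contrary to our assumption.

Thus $\delta^+_{[1,\ell]}\le8C_1$ for all $\ell$. It follows that $\omega^+$ is affine on $[\mu',\mu'']$, and that the middle half of this interval contains a bounded number of addition energies. So every clean chain has a gap $g\ge g_0>0$ at some $\mu\in(\mu',\mu'')$, with $g_0$ independent of $\ell$.

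*Correlations decay on the plateau.* At that value of $\mu$, put $a=\sum_xa_x$. Equations (7) and (3) give

$$
\sum_{x,y}\chi(x,y)\le g_0^{-2}\big\langle[a,[H,a^\dagger]]\big\rangle\le g_0^{-2}(2UN-\mu\ell)\le C\ell .
$$

Since $\chi$ is positive semidefinite, $[\sum_x\chi(x,1)]^2\le\chi(1,1)\sum_{x,y}\chi(x,y)\le C\ell$, and likewise at the other end. For large $\ell$, some site $x$ therefore satisfies $J_+[\chi(x,1)+\chi(x,\ell)]\le1/4$. Fix this $\ell$. The bound persists, with $1/2$ in place of $1/4$, on a small interval $I'\subset(\mu',\mu'')$ and for all large $\beta$.

Now take the clean chain $[0,L]$ with $\mu\in I'$, and multiply its two end bonds by $u,u'\in[0,1]$. Iterating (4) with translates of the fixed block gives $\Gamma(w,y)\le Ce^{-c'L}$, where $w$ is the middle site and $y$ is in the last bond. One more use of (4), with $B=[0,w-1]$, gives $\Gamma(x,y)\le C\beta e^{-c'L}$ for $x$ in the first bond.

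*The clean filling is an integer.* By (5), the free energy of this chain obeys $|\partial_u\partial_{u'}F|\le C\beta^3e^{-2c'L}$. The integral of $\partial_u\partial_{u'}F$ over the unit square is $F^+_{L+1}-2F^+_L+F^+_{L-1}$, where the index counts sites.

We also have $0\le\Omega_L^+-F_L^+\le CL/\beta$, because ${\rm Tr}\,e^{-\beta(H-\Omega)}\le{\rm Tr}\,e^{-H/U}\le e^{CL}$. Choosing $\beta U=L^4$, we find

$$
\Omega^+_{L+1}-2\Omega^+_L+\Omega^+_{L-1}=O(L^{-3})\qquad\text{on }I'.
$$

Summing twice shows that $\Omega_L^+-L\omega^+$ converges on $I'$. These functions are concave, so their derivatives $L\nu^+-N_L^+$ converge for all but countably many $\mu$. Hence $\nu^+=\lim(N^+_{L+1}-N^+_L)$ is an integer.

*The clean filling is not an integer.* In the $n$-th window, (3) holds with $C_0=n+5$. In units of $(n+1)J$, the energy per site of a chain of length $\ell$ thus differs from $\omega^+$ by $O(1/\ell)$, uniformly in $n$.

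By Section III B, the rescaled energy per site then converges to that of $H_0$ as $\lambda\to\infty$, again uniformly in $n$. By concavity the derivatives converge too:

$$
\nu^+-n\to\frac1\pi\arccos\Big(-\frac z{2s_+}\Big).
$$

At $z=\pm2s_+(1-1/p)$ this limit lies strictly between 0 and 1. For small $t_0$, monotonicity gives $n<\nu^+<n+1$ on all of (2). This contradiction completes the proof of (c).

## IV. Conclusions

We have shown that the BH chain with random hopping has no superfluid phase at small $J/U$, for arbitrarily weak disorder and for every particle number up to the chosen maximal filling. The stability condition of [2] is a valid sufficient condition for the MI phase. The space between the lobes, however, is occupied by a Bose glass, which has no condensate for almost every chemical potential. The off-diagonal Anderson model enters through its rare gapped segments, and these exist even at Dyson's singularity.

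The threshold $t_0$ depends on the distribution, and we have not estimated it. According to [7], superfluidity should be absent below a threshold that stays positive as the disorder tends to zero, and this remains open. We have not proved that $\mathcal E$ is empty, nor that $d\nu/d\mu$ is positive at each point. The neighborhood of the lobe tips is outside the range of the theorem.
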